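\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\FR}{\mathit{FR}}
\newcommand{\Symb}{\mathit{Symb}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bet}{\mathtt{beta}}
\newcommand{\toin}{\to_{\mathit{in}}}
\newcommand{\hgt}[1]{\lVert #1\rVert}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\summary}[1]{\noindent\emph{#1}\par\medskip}
\newcommand{\runin}[1]{\par\medskip\noindent\textit{\textbf{#1}}\ }

\title{Short Proofs for Dynamic Dependency Pairs}
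\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kop and van Raamsdonk showed that an Algebraic Functional System (AFS)
terminates if it has no minimal dynamic dependency chain, and that the
converse holds for left-linear systems. We give a shorter proof of this
theorem for the same pairs and chains. We also reprove its reformulation
with reduction triples and its refinement for local AFSs. For the refinement,
one induction deals with tags and formative rules together.
\end{abstract}

\section{Introduction}

The dependency pairs of Arts and Giesl~\cite{AG} reduce termination of a
rewrite system to the absence of infinite chains of function calls. Kop and
van Raamsdonk~\cite{KR} carried the method over to AFSs, where simply typed
$\lambda$-terms are rewritten both by rules and by $\beta$-steps. Their main
theorem says that the method is \emph{sound} (every non-terminating AFS has a
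minimal chain) and, for left-linear AFSs, \emph{complete} (a terminating one
has no chain)~\cite[Theorems 5.7 and 5.9]{KR}. They also express it with
reduction triples~\cite[Theorems 5.16 and 5.18]{KR}, and sharpen it for local
AFSs to chains with tags and formative rules~\cite[Theorem 6.15]{KR}.

This paper proves these five statements from the definitions, with three
simplifications.
\begin{itemize}
\item Soundness is still shown by following minimal non-terminating terms. But
  one \emph{descent lemma} now finds the next such term, after a $\beta$-step
  as well as after a rule step. The constants that replace bound variables are
  just a part of the substitution in that lemma.
\item For completeness, the original proof uses three lifting statements to
  rebuild an infinite reduction from a chain, carrying along a growing
  substitution. We lift a single step and observe that the \emph{height} of the
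  reduction tree drops at every link of a chain. The height also supplies the
  reduction triple.
\item For local AFSs, the original proof has three lemmas on tags and two
  postponement lemmas, each of the latter with a nested
  induction~\cite[Lemmas 6.6--6.9 and 6.13]{KR}. We use \emph{one postponement
  lemma with a single induction}. Its statement records the head symbol of the
  starting term, which tells us that the first rule applied at the head is
  formative.
\end{itemize}

\runin{Paper Setup}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim}
fixes notation. Section~\ref{sec:basic} proves the main theorem
(Theorems~\ref{thm:sound} and~\ref{thm:complete}) and derives the results on
reduction triples. Section~\ref{sec:local} treats local AFSs.

\section{Background and Related Work}\label{sec:related}

\summary{This section places the proofs in the literature and says which ideas
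are borrowed.}

\runin{Dynamic Dependency Pairs}
The dynamic approach to rewriting with binders goes back to Sakai, Watanabe and
Sakabe~\cite{SWS}. The AFS version is due to~\cite{KR}, which is the source of
all pairs, chains, tags and formative rules below, and is developed further in
Kop's thesis~\cite{Kop12}. Fuhs and Kop~\cite{FK18} work in a formalism with
meta-variables, where a different notion of pair gives completeness without
left-linearity. Dynamic pairs have recently been used for rewriting induction
in a setting without $\lambda$~\cite{HK}. We know of no later simplification of
the proofs for AFSs, so we compare with~\cite{KR}.

\runin{Formative Reductions}
Fuhs and Kop describe the formative property by the shape of a reduction, in
first-order rewriting~\cite{FK14} and for static pairs~\cite{FK19}. Their
first-order postponement lemma needs no termination hypothesis. It is proved by
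induction on a number of parallel steps and then on the size of the pattern,
and involves neither $\beta$-steps nor tags.

\runin{Borrowed Ideas}
Following minimal non-terminating terms is the classical argument for
dependency pairs~\cite{AG}, and the facts (F1)--(F3) below are used
in~\cite{KR} too. Fact (F3) is familiar from perpetual reductions in the
$\lambda$-calculus~\cite{RSSX}. Lemma~\ref{lem:lift}, the induction over
reducts and subterms in Section~\ref{sec:local}, and the argument for
Theorem~\ref{thm:triple} come from~\cite{KR}. Measuring a terminating term by
its reduction tree is standard. The only result we use without proof is that
$\beta$-reduction terminates on simply typed terms~\cite[Chapter 6]{GLT}, and it
is needed only for Theorem~\ref{thm:triplell}.

\section{Preliminaries}\label{sec:prelim}

\summary{This section recalls AFSs and names the kinds of steps that the proofs
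distinguish.}

\runin{Types and Terms}
Terms are simply typed and have the forms $x$, $s\cdot t$, $\lambda x.s$ and
$f(s_1,\dots,s_n)$. A function symbol $f$ has a fixed arity, and its output type
may be functional. Terms are taken modulo $\alpha$, and substitution avoids
capture. Bound variables are named apart from each other and from the free
variables of the terms, rules and substitutions at hand. We write
$s\unrhd t$ if $t$ is a subterm of $s$, and $s\rhd t$ if it is a strict one. A
variable bound in $s$ may be free in $t$.

Every term is uniquely of the form $h\cdot w_1\cdots w_k$ with $k\geq0$, where
the \emph{head} $h$ is a variable, an abstraction $\lambda x.u$, or a term
$f(v_1,\dots,v_n)$. In the last case the term is \emph{headed by $f$}. Its
\emph{arguments} are the $w_i$, together with $u$ or the $v_j$ if present. A term
$s=(\lambda x.u)\cdot v\cdot\vec w$ is called \emph{$\beta$-headed}, and then
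$s^\beta:=u[x:=v]\cdot\vec w$.

\runin{Rules and Rewriting}
An AFS is given by a set $\R$ of rules $l\to r$, which may be infinite. The two
sides have the same type, $\FV(r)\subseteq\FV(l)$, the term $l$ is headed by a
function symbol, and both sides are $\beta$-normal.\footnote{For $r$ this
assumption is made in the proof of~\cite[Theorem 5.7]{KR}, not in the
preliminaries of that paper. It cannot be dropped: the looping rule
$\sy f(\sy o)\to(\lambda x.\sy f(x))\cdot\sy o$ has only the pair
$\sy f^\sharp(\sy o)\leadsto\sy f^\sharp(\cc)$, and no chain.}
A symbol is \emph{defined} if it heads a left-hand side. The AFS is
\emph{left-linear} if no variable has two free occurrences in one left-hand
side. The relation $\to$ is the closure under contexts of $l\gamma\to r\gamma$
and $(\lambda x.u)\cdot v\to u[x:=v]$. It is closed under substitution, so
instances of non-terminating terms are non-terminating. Subterms of terminating
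terms terminate.

A step from $h\cdot w_1\cdots w_k$ is \emph{headmost} if its redex is
$h\cdot w_1\cdots w_j$ for some $j$, and \emph{topmost} if the redex is the whole
term. A step that is not headmost rewrites one argument and leaves the rest of
the term intact. We write $\toin$ for such a step in a term headed by a function
symbol.

\runin{Completion}
As in~\cite{KR}, we assume that $\R$ is \emph{completed}: if it contains
$l\to\lambda x.r$, then it contains $l\cdot x\to r$. Adding these rules has no
effect on termination. We also use the set
\[
\R^+:=\R\cup\{\,l\cdot y_1\cdots y_k\to r\cdot y_1\cdots y_k\mid
 l\to r\in\R,\ r\text{ not an abstraction},\ k\geq1\,\},
\]
where the $y_i$ are distinct fresh variables of suitable types. These rules are
$\beta$-normal, and every $\R^+$-step is an $\R$-step.

\section{The Basic Approach}\label{sec:basic}

\summary{This section defines pairs and chains, proves soundness and
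completeness, and then turns to reduction triples.}

\subsection{Dependency Pairs and Chains}

Add a constant $\cc_\sigma$ for each type $\sigma$ and a \emph{marked} copy
$f^\sharp$ of each defined symbol $f$. None of these occurs in $\R$. Put
$s^\sharp:=f^\sharp(\vec v)$ if $s=f(\vec v)$ with $f$ defined, and
$s^\sharp:=s$ otherwise. Then $(p\gamma)^\sharp=p^\sharp\gamma$ unless $p$ is a
variable. For a subterm $p$ of a given term $r$, let $p^\cc$ be $p$ with the
constant of the right type substituted for each variable that is bound in $r$.

\begin{definition}[Dependency Pairs]\label{def:dp}
A subterm $p$ of $r$ is a \emph{candidate} if it is headed by a defined symbol,
or is an application whose head is a free variable of $r$. For each rule
$l\to r\in\R$, the set $\DP$ contains the following pairs.
\begin{enumerate}[(D1)]
\item $l^\sharp\leadsto(p^\cc)^\sharp$, for each candidate $p$ of $r$ such that
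  $p^\cc$ is not a strict subterm of $l$.
\item $l\cdot y_1\cdots y_k\leadsto r\cdot y_1\cdots y_k$, with $k\geq1$ and
  fresh $y_i$ of suitable types, if $r$ is headed by a variable or by a defined
  symbol.
\end{enumerate}
\end{definition}

\begin{definition}[Dependency Chains]
A \emph{link} is a triple $(\rho,s,t)$ of one of three kinds.
\begin{enumerate}[(L1)]
\item $\rho$ is a pair $l\leadsto p$ in $\DP$, and $s=l\gamma$, $t=p\gamma$ for
  some $\gamma$.
\item $\rho=\bet$, $s=(\lambda x.u)\cdot v\cdot w_1\cdots w_k$ with $k>0$, and
  $t=s^\beta$.
\item $\rho=\bet$, $s=(\lambda x.u)\cdot v$ and $t=p^\sharp[x:=v]$, where
  $u\unrhd p$, $x\in\FV(p)$ and $p\neq x$.
\end{enumerate}
A \emph{chain} is an infinite sequence of links $(\rho_i,s_i,t_i)$ with
$t_i\toin^*s_{i+1}$ for all $i$. It is \emph{minimal} if the strict subterms of
every $t_i$ terminate.
\end{definition}

\subsection{Soundness}

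An unmarked term is \emph{minimal non-terminating} (MNT) if it is
non-terminating and its strict subterms terminate. We need three facts.
\begin{enumerate}[(F1)]
\item A step that is not topmost preserves termination of all strict subterms,
  since it takes place inside an immediate subterm.
\item An infinite reduction from an MNT term has a headmost step, since the
  finitely many arguments terminate. So an MNT term is $\beta$-headed or headed
  by a defined symbol.
\item If $s$ is $\beta$-headed and a reduction $s\to^*t$ has a headmost step,
  then $s^\beta\to^*t$. Indeed, the first such step contracts
  $(\lambda x.u')\cdot v'\cdot\vec w'$ to $u'[x:=v']\cdot\vec w'$, where
  $u',v',\vec w'$ are reducts of the arguments of $s$. With (F2), it follows that
  $s^\beta$ is non-terminating if $s$ is also MNT.
\end{enumerate}

\begin{lemma}[Descent]\label{lem:descent}
Let the values of $\gamma$ terminate. Variables bound in $r$ may be in the domain
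of $\gamma$, but not in its values. If $r\gamma$ is non-terminating, then
$p\gamma$ is MNT for some subterm $p$ of $r$ that is not a variable.
\end{lemma}

\begin{proof}
Take a smallest subterm $p$ with $p\gamma$ non-terminating. It is not a variable.
Nor is it an abstraction $\lambda y.p'$, for then the body of $p\gamma$ would be
non-terminating, and so would its instance $p'\gamma$. Hence the immediate
subterms of $p\gamma$ have the form $p'\gamma$ with $p\rhd p'$, and they
terminate.
\end{proof}

The next lemma turns a headmost step into a topmost one. It is the only place
where completion is used. Here $U$ will be the set of non-terminating terms;
Section~\ref{sec:local} uses another set.

\begin{lemma}[Absorption]\label{lem:absorb}
Suppose a headmost rule step leads from $s$ into a set $U$. Suppose also that
$t^\beta\in U$ whenever $t\in U$ is $\beta$-headed and is obtained from $s$ by
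one non-topmost step. Then $s=l\gamma$ and $r\gamma\in U$ for some
$l\to r\in\R^+$ and some $\gamma$.
\end{lemma}

\begin{proof}
Write $s=l\gamma\cdot w_1\cdots w_k$ with $l\to r\in\R$ and
$r\gamma\cdot\vec w\in U$, taking $k$ least. If $k>0$ and $r=\lambda x.r'$, then
$r'\gamma[x:=w_1]\cdot w_2\cdots w_k\in U$, so the rule $l\cdot x\to r'$ gives a
smaller $k$. Thus $k=0$ or $r$ is not an abstraction, and
$l\cdot y_1\cdots y_k\to r\cdot y_1\cdots y_k$ is the required rule of $\R^+$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $q$ be MNT.
\begin{enumerate}[\em(1)]
\item If $q$ is $\beta$-headed, there is a link $(\bet,q,q'^\sharp)$ with $q'$
  MNT.
\item Otherwise there are $l\to r\in\R^+$ and $\gamma$ such that
  $q\toin^*l\gamma$ and $r\gamma$ is non-terminating.
\item For any $l\to r$ and $\gamma$ as in \emph{(2)}, there is a pair
  $l^\sharp\leadsto p^\sharp$ in $\DP$, with $p$ not a variable, such that
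  $p\gamma$ is MNT.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=(\lambda x.u)\cdot v\cdot\vec w$. By (F3), $q^\beta$ is
non-terminating. If $\vec w$ is non-empty, $q^\beta$ is MNT by (F1), and (L2)
applies. Otherwise, descent in $u$ with $[x:=v]$ gives a non-variable subterm
$p$ with $p[x:=v]$ MNT. Since $p$ itself terminates, $x\in\FV(p)$, and (L3)
applies.

(2) By (F2), $q\toin^*s$ where a headmost rule step leads from $s$ to a
non-terminating term. Apply Lemma~\ref{lem:absorb} to the set of non-terminating
terms. Its second hypothesis holds by (F1) and (F3).

(3) The strict subterms of $l\gamma$ terminate by (F1). If $l\to r$ is not in
$\R$, the $\R$-step $l\gamma\to r\gamma$ is not topmost, so $r\gamma$ is MNT.
By (F2) and $\beta$-normality, $r$ is headed by a variable or a defined symbol.
So $l\leadsto r$ is a pair by (D2), and we take $p=r$.

If $l\to r\in\R$, restrict $\gamma$ to $\FV(l)$, so that its values terminate,
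and extend it by sending the variables bound in $r$ to the constants $\cc$.
Descent gives a non-variable subterm $p_0$ of $r$ such that $p_0^\cc\gamma$ is
MNT. By (F2) and $\beta$-normality, $p_0$ is a candidate. Moreover $p_0^\cc$ is
not a strict subterm of $l$, as $p_0^\cc\gamma$ would then terminate. So (D1)
applies, and we take $p=p_0^\cc$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every non-terminating AFS has a minimal chain.
\end{theorem}

\begin{proof}
A smallest non-terminating term is MNT. For every MNT term $q$,
Lemma~\ref{lem:link} gives a link $(\rho,s,q'^\sharp)$ with $q^\sharp\toin^*s$
and $q'$ MNT: take $s=q$ in case (1), and $s=l^\sharp\gamma$ and $q'=p\gamma$
otherwise. Repeating this with $q'$ produces a minimal chain.
\end{proof}

\begin{example}\label{ex:loop}
Take the rules
$\sy f(\sy o)\to\sy g(\lambda x.\sy f(x),\sy a)$,\
$\sy g(F,\sy b)\to F\cdot\sy o$ and $\sy a\to\sy b$
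from~\cite[Example 5.8]{KR}. The construction cycles through the MNT terms
$\sy f(\sy o)$, $\sy g(\lambda x.\sy f(x),\sy a)$ and
$(\lambda x.\sy f(x))\cdot\sy o$. All three links are found by descent: the first
two in a right-hand side, the third in the body $\sy f(x)$.
\end{example}

\subsection{Completeness}

A linear left-hand side cannot tell a constant $\cc$ from a variable.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\R$ be left-linear and let $\theta$ send some variables to constants $\cc$.
If $s\theta\to t$, then $s\to s'$ for some $s'$ with $s'\theta=t$.
\end{lemma}

\begin{proof}
The terms $s$ and $s\theta$ differ only at leaves, so the redex is $s_0\theta$ for
a subterm $s_0$ of $s$. If it is a $\beta$-redex, so is $s_0$, and contraction
commutes with $\theta$. Suppose $s_0\theta=l\gamma$ for a rule $l\to r$. As $l$
contains no $\cc$, the term $s_0$ agrees with $l$ except at the free variables of
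$l$. Each such variable $z$ occurs once; let $\delta(z)$ be the subterm of $s_0$
at its position. Then $\delta(z)\theta=\gamma(z)$, so $\delta(z)$, like
$\gamma(z)$, contains no variable bound in $l$. Hence $s_0=l\delta\to r\delta$ and
$r\delta\theta=r\gamma$.
\end{proof}

Now let $\R$ be left-linear and terminating. An unmarked term with constants
$\cc$ is $s\theta$ for some $s$ without them, so it terminates by
Lemma~\ref{lem:lift}. Define its \emph{height} $\hgt{\cdot}$ as the least ordinal
above the heights of its one-step reducts. The height of a term with marks is
that of the term with the marks erased. Erasing marks preserves steps, and we
obtain:
\begin{enumerate}[(H1)]
\item if $s\to t$, then $\hgt s>\hgt t$;
\item if $r\unrhd p$, then $\hgt{r\gamma}\geq\hgt{p\gamma}\geq\hgt{p^\cc\gamma}$.
\end{enumerate}
In (H2) the bound variables of $r$ are fresh for $\gamma$, as usual. The first
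inequality holds because $r\gamma$ can copy every step of its subterm $p\gamma$.
The second holds because $p\gamma$ can copy every step of
$p^\cc\gamma=p\gamma\theta$, by Lemma~\ref{lem:lift}.

\begin{theorem}[Completeness]\label{thm:complete}
For a left-linear AFS the following are equivalent: it terminates; it has no
chain; it has no minimal chain.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sound} it is enough to exclude chains when $\R$ terminates.
Every link $(\rho,s,t)$ satisfies $\hgt s>\hgt t$. For (D2) and (L2) this is
(H1). For (D1) and (L3) it follows from
\[
\hgt{l\gamma}>\hgt{r\gamma}\geq\hgt{p^\cc\gamma}
\qquad\text{and}\qquad
\hgt{(\lambda x.u)\cdot v}>\hgt{u[x:=v]}\geq\hgt{p[x:=v]}.
\]
In a chain we would thus have $\hgt{s_i}>\hgt{t_i}\geq\hgt{s_{i+1}}$ for all $i$,
which is impossible.
\end{proof}

\subsection{Reduction Triples}

A \emph{reduction triple} $(\succeq,\succeq_1,\succ)$ consists of a
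quasi-ordering $\succeq$, a subrelation $\succeq_1$ of it, and a well-founded
ordering $\succ$. All three are closed under substitution; $\succeq_1$ contains
$\beta$ and, on terms of equal type, is closed under contexts; and one of
${\succ}\cdot{\succeq}$ and ${\succeq}\cdot{\succ}$ is included in $\succ$. The
triple has the \emph{limited subterm property} if for every link $(\bet,s,t)$ of
kind (L3) there is a substitution $\delta$ with $s\succeq t\delta$.

A set $\Pairs\subseteq\DP$ is \emph{chain-free} if no minimal chain has all its
$\rho_i$ in $\Pairs\cup\{\bet\}$. It is \emph{non-collapsing} if none of its
right-hand sides is headed by a variable.

\begin{theorem}\label{thm:triple}
Let $\Pairs=\Pairs_1\uplus\Pairs_2$ with $\Pairs_2$ chain-free. Suppose a
reduction triple orients $\Pairs_1$ by $\succ$, $\Pairs_2$ by $\succeq$ and $\R$
by $\succeq_1$. If $\Pairs$ is non-collapsing or the triple has the limited
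subterm property, then $\Pairs$ is chain-free.
\end{theorem}

\begin{proof}
A minimal chain over $\Pairs\cup\{\bet\}$ uses $\Pairs_1$ infinitely often, and we
may assume that it starts with a pair. If $\Pairs$ is non-collapsing, all its
terms are then headed by function symbols, so $\bet$ does not occur. In both cases
$t_i\succeq s_{i+1}$, and there are $\delta_i$ with $s_i\succ t_i\delta_i$ if
$\rho_i\in\Pairs_1$ and $s_i\succeq t_i\delta_i$ otherwise; $\delta_i$ is the
identity except at (L3). So the terms $s_i\delta_{i-1}\cdots\delta_0$ descend, with
infinitely many $\succ$-steps. This contradicts well-foundedness.
\end{proof}

\begin{theorem}\label{thm:triplell}
A left-linear AFS terminates if and only if some reduction triple with the
limited subterm property orients $\DP$ by $\succ$ and $\R$ by $\succeq_1$.
\end{theorem}

\begin{proof}
In a chain of $\bet$-links only, $s_{i+1}=t_i$ is a subterm of $s_i^\beta$ for all
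$i$, which gives an infinite $\beta$-reduction. So $\emptyset$ is chain-free, and
``if'' follows from Theorems~\ref{thm:triple} and~\ref{thm:sound}.

Conversely, let $s\succ t$ mean that $\hgt{s\gamma}>\hgt{t\gamma}$ for all
$\gamma$, define $\succeq$ likewise with $\geq$, and let $\succeq_1$ be $\to^*$. By
(H1) this is a reduction triple. It orients $\DP$ by $\succ$, because the height
drops at every link. For (L3), let $\delta$ send the variables bound in $u$ to
constants $\cc$. Then $t\delta=(p^\cc)^\sharp[x:=v]$, and $s\succeq t\delta$ by
(H1) and (H2).
\end{proof}

The proof in~\cite{KR} uses many-step reduction for $\succeq$, which need not have
the limited subterm property: for constructors $\sy g,\sy h$, the term
$(\lambda x.\sy g(\sy h(x)))\cdot y$ reduces to no instance of $\sy h(y)$.
Comparing heights avoids this problem.

\section{Local AFSs}\label{sec:local}

\summary{This section shows that, in a local AFS, the chain of
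Theorem~\ref{thm:sound} can be built with tagged steps and formative rules only.}

\subsection{Formative Rules and Tags}

A \emph{pattern} is a $\beta$-normal term in which some free variables are
designated as \emph{holes}. A hole occurs once, not below an abstraction and not
at the head of an application. The arguments of a pattern are patterns again. An
AFS is \emph{local} if every left-hand side is a pattern with all its free
variables as holes.\footnote{In~\cite{KR}, local means left-linear with no free
variable of a left-hand side below an abstraction. The condition on heads is
presupposed by Definition 6.10 of that paper; without it the formative rules are
undefined.}
The same then holds for $\R^+$. In this section $\R$ is local.

If $s$ has type $\sigma$ and is not $\beta$-headed, let $\tp(s)$ be the \emph{typed
symbol} $\langle f,\sigma\rangle$, $\langle\mathit{VAR},\sigma\rangle$ or
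$\langle\mathit{ABS},\sigma\rangle$, according as $s$ is headed by $f$, is headed
by a variable, or is an abstraction. For a pattern $l$, let $\Symb(l)=\emptyset$ if
$l$ is a hole. Otherwise $\Symb(l)$ consists of $\tp(l)$ and the elements of
$\Symb(l_j)$ for all arguments $l_j$ of $l$.

\begin{definition}[Formative Rules]
A right-hand side $r$ of type $\sigma$ \emph{has form} $\tp(r)$. If it is headed by
a variable, it has every form $\langle a,\sigma\rangle$. For a set $S$ of typed
symbols, $\R_S$ is the set of rules in $\R^+$ whose right-hand side has a form in
$S$. The set $S$ is \emph{closed} if $\Symb(l)\subseteq S$ for all $l\to r\in\R_S$.
For a pair $\rho$, put $\FR(\rho):=\R_S$, where $S$ is the least closed set that
includes $\Symb(l_j)$ for each argument $l_j$ of the left-hand side of $\rho$.
\end{definition}

\begin{definition}[Tags]
Add a copy $f^-$ of each original symbol $f$. The term $\tg(s)$ is $s$ with $f$
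replaced by $f^-$ at each subterm $f(\vec v)$ that has a free variable bound in
$s$. Put $\gamma^\tg(x):=\tg(\gamma(x))$. For a set $Q$ of rules, $Q^\tg$ consists of
the rules $l\to\tg(r)$ with $l\to r\in Q$ and all \emph{untagging} rules
$f^-(\vec x)\to f(\vec x)$.
\end{definition}

Clearly $\tg$ commutes with application and with function symbols, and
$\tg(\lambda x.u)$ reduces to $\lambda x.\tg(u)$ by untagging. Substitution creates
no new bindings, so
\begin{equation}\label{eq:tag}
\tg(s\gamma)=\tg(s)\gamma^\tg .
\end{equation}
Hence, if $s$ is $\beta$-headed, $\tg(s)$ reduces to $\tg(s^\beta)$: untag the head
to $\lambda x.\tg(u)$, contract, and use~\eqref{eq:tag}. Erasing tags turns each step
of $(\R^+)^\tg$ into a step of $\R$ or an equality.

\subsection{Postponing Steps}

Fix a closed set $S$, and write $\Rightarrow$ for reduction in zero or more steps
with $\R_S^\tg$ and $\beta$. We write $\delta\to^*\gamma$ if $\delta(z)\to^*\gamma(z)$
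for all $z$.

\begin{lemma}[Postponement]\label{lem:postpone}
Let $l$ be a pattern with $\Symb(l)\subseteq S$, and $\gamma$ a substitution on its
holes. Suppose $s$ terminates and $s\to^*l\gamma$. Then:
\begin{enumerate}[\em(1)]
\item $\tg(s)\Rightarrow l\delta^\tg$ for some $\delta$ on the holes of $l$ with
  $\delta\to^*\gamma$;
\item $\tp(s)\in S$, unless $l$ is a hole or $s$ is $\beta$-headed.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$, for all $l$ and $\gamma$ at once, along ${\to}\cup{\rhd}$.
This relation is well-founded on terminating terms, because a step in a subterm is a
step in the whole term. If $l$ is a hole, take $\delta=[l:=s]$. Otherwise $l\gamma$ is
not $\beta$-headed and $\tp(l\gamma)=\tp(l)\in S$. There are three cases.

\smallskip\noindent\emph{(a) The reduction has no headmost step.}
Then $\tp(s)=\tp(l)$, and each argument $s_j$ of $s$ reduces to $l_j\gamma$, for the
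corresponding argument $l_j$ of $l$. Induction gives
$\tg(s_j)\Rightarrow l_j\delta_j^\tg$. The $\delta_j$ have disjoint domains, and their
union $\delta$ satisfies (1). If $s=\lambda x.s_1$, we first untag $\tg(s)$ to
$\lambda x.\tg(s_1)$; here $l_1$ has no holes, so nothing is substituted below the
binder.

\smallskip\noindent\emph{(b) It has a headmost step and $s$ is $\beta$-headed.}
Then $s^\beta\to^*l\gamma$ by (F3), and $\tg(s)\Rightarrow\tg(s^\beta)$. Apply the
induction hypothesis to $s^\beta$.

\smallskip\noindent\emph{(c) It has a headmost step and $s$ is headed by a function
symbol.}
Apply Lemma~\ref{lem:absorb} at the first such step, with
$U=\{t\mid t\to^*l\gamma\}$. Its second hypothesis holds by (F3), as $l\gamma$ is not
$\beta$-headed. This gives a rule $l'\to r'\in\R^+$ with
\[
s\toin^*l'\gamma'\to r'\gamma'\to^*l\gamma .
\]
This rule is in $\R_S$. Indeed, if $r'$ is headed by a variable, it has form $\tp(l)$.
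If not, $r'\gamma'$ is not $\beta$-headed, and $\tp(r')=\tp(r'\gamma')\in S$ by part (2)
for the reduct $r'\gamma'$. Since $S$ is closed, $\Symb(l')\subseteq S$. In particular
$\tp(s)=\tp(l')\in S$, which is (2).

Case (a) now applies to $s\toin^*l'\gamma'$. It gives $\delta'\to^*\gamma'$ with
\[
\tg(s)\Rightarrow l'\delta'^{\,\tg}\Rightarrow\tg(r')\delta'^{\,\tg}=\tg(r'\delta'),
\]
where the second reduction is one step with $l'\to\tg(r')$. Erasing tags shows that
$s\to^+r'\delta'$. As $r'\delta'\to^*r'\gamma'\to^*l\gamma$, the induction hypothesis
for $r'\delta'$ gives (1).
\end{proof}

\subsection{Tagged Chains}

\begin{definition}[Tagged Chains]
The \emph{tagged version} of a link $(l\leadsto p,\,l\gamma,\,p\gamma)$ is the triple
$(l\leadsto p,\,l\gamma^\tg,\,\tg(p)\gamma^\tg)$, and that of $(\bet,s,t)$ is
$(\bet,\tg(s),\tg(t))$. A \emph{tagged chain} is an infinite sequence of tagged links
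$(\rho_i,s_i,t_i)$ in which $t_i$ reduces to $s_{i+1}$ by $\toin$-steps that use only
$\FR(\rho_{i+1})^\tg$ and $\beta$. (For $\rho_{i+1}=\bet$ this means $t_i=s_{i+1}$.) It
is \emph{minimal} if the strict subterms of each $t_i$ terminate under $\R$ once their
tags are erased.
\end{definition}

\begin{theorem}\label{thm:local}
A local AFS is non-terminating if and only if it has a minimal tagged chain.
\end{theorem}

\begin{proof}
Erasing tags turns a tagged chain into a chain, so ``if'' follows from
Theorem~\ref{thm:complete}. For the converse it suffices, as in
Theorem~\ref{thm:sound}, to find for each MNT term $q$ a tagged link
$(\rho,s,\tg(q'^\sharp))$, with $q'$ MNT, such that $\tg(q^\sharp)$ reduces to $s$ in
the permitted way. If $q$ is $\beta$-headed, tag the link of Lemma~\ref{lem:link}(1).

Otherwise take $l\to r$ and $\gamma$ from Lemma~\ref{lem:link}(2). Let $S$ be the least
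closed set that includes $\Symb(l_j)$ for all arguments $l_j$ of $l$. The arguments of
$q$ terminate and reduce to the terms $l_j\gamma$. Applying Lemma~\ref{lem:postpone} to
each of them gives $\delta\to^*\gamma$ with
$\tg(q^\sharp)\Rightarrow l^\sharp\delta^\tg$, by steps inside the arguments. Erasing
tags and the mark, we get $q\toin^*l\delta$. Also $r\delta$ is non-terminating, since it
reduces to $r\gamma$. So Lemma~\ref{lem:link}(3) applies to $\delta$ and yields a pair
$\rho=(l^\sharp\leadsto p^\sharp)$ with $q':=p\delta$ MNT. We have $\FR(\rho)=\R_S$, and
by~\eqref{eq:tag} the triple $(\rho,l^\sharp\delta^\tg,\tg(q'^\sharp))$ is a tagged link.
\end{proof}

\begin{example}
In Example~\ref{ex:loop}, the first link now ends in
$\sy g^\sharp(\lambda x.\sy f^-(x),\sy a)$. The next pair has left-hand side
$\sy g^\sharp(F,\sy b)$, so $\sy a\to\sy b$ is formative for it. This one step creates
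the match, and the abstraction is passed on with its tag.
\end{example}

\section{Conclusion}

We have reproved soundness of dynamic dependency pairs for all AFSs, completeness for
left-linear ones, the two theorems on reduction triples, and the tagged chain theorem
for local AFSs. The main theorem rests on descent, absorption and the lifting of one
step; the local refinement costs one more induction. No proof needs the set of rules to
be finite. We have not revisited the techniques of~\cite{KR} for finding suitable
orderings. It would be interesting to see whether the proof of
Lemma~\ref{lem:postpone} carries over to the meta-variables of~\cite{FK18}, where holes
may occur below abstractions.

\end{document}
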